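\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\againname}{}
\newtheorem*{againthm}{\againname}
\newenvironment{again}[1]{\renewcommand{\againname}{Theorem~\ref{#1}}\begin{againthm}}{\end{againthm}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lt}[1]{\mathtt{#1}}

\title{\textbf{Tight bounds for anagram-free colourings\\ of graph subdivisions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A vertex colouring is \emph{anagram-free} if no path has the same multiset of colours on its two halves. Wilson and Wood proved that every graph has an anagram-free $8$-colourable subdivision. For $K_n$ their construction uses $2^{O(n^2)}$ division vertices per edge, and their lower bound is polynomial in $n$. We close this gap. Every $n$-vertex graph has an anagram-free $5$-colourable subdivision with $2^{O(n)}$ division vertices per edge, and both the number of colours and the order of the exponent are best possible. More generally, for all $n\geq c\geq5$, we show that the number of division vertices per edge needed for $c$ colours is $2^{\Theta(n/c)}-2$ in the worst case.

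\section{Introduction}

A non-empty word is an \emph{anagram}, or \emph{abelian square}, if its second half is a rearrangement of its first half. A word is \emph{anagram-free} if none of its factors (blocks of consecutive letters) is an anagram. Ker\"anen \cite{K} found an infinite anagram-free word on four letters, whereas three letters allow length at most $7$ (see \cite{Cu}). A vertex colouring of a graph $G$ is \emph{anagram-free} if the colours along every path form an anagram-free word, and $\phi(G)$ denotes the least number of colours in such a colouring. This parameter was suggested by Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR}. It was first studied by Kam\v{c}ev, {\L}uczak and Sudakov \cite{KLS} and by Wilson and Wood \cite{WW1}, who showed that it is unbounded on graphs of maximum degree $3$.

This paper concerns how quickly $\phi$ falls when edges are subdivided. All graphs are finite and simple. In a subdivision of $G$, the vertices of $G$ are \emph{original} and the others are \emph{division vertices}. A \emph{$(\leq k)$-subdivision} has at most $k$ division vertices on each edge, and the \emph{$k$-subdivision} has exactly $k$. The corresponding question for square-free colourings, where only words of the form $UU$ are forbidden, is well understood. Pezarski and Zmarz \cite{PZ} showed that three colours suffice for some subdivision of any graph. Ne\v{s}et\v{r}il, Ossona de Mendez and Wood \cite{NOW} showed that $\Theta(\log n)$ division vertices per edge are necessary and sufficient for $K_n$ with a bounded number of colours.

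For anagram-free colourings, the best published bounds that we know of are the following.

\begin{theorem}[Wilson and Wood \cite{WW2}]\label{thm:WW}
Every graph $G$ has a $(\leq 2^{O(|E(G)|)})$-subdivision $S$ with $\phi(S)\leq8$. If a $(\leq k)$-subdivision $S$ of $K_n$ has $\phi(S)\leq c\leq n$, then $k\geq (c!\,(n/c-1))^{1/c}-c$.
\end{theorem}

Let $\sigma(n,c)$ be the least $k$ such that every $n$-vertex graph has a $(\leq k)$-subdivision $S$ with $\phi(S)\leq c$. For fixed $c\geq8$, Theorem~\ref{thm:WW} places $\sigma(n,c)$ between $\Omega(n^{1/c})$ and $2^{O(n^2)}$. Wilson and Wood expected that neither bound was close to the truth. Our main result determines the order of the exponent over the whole range.

\begin{theorem}\label{thm:main}
There are absolute constants $\alpha,\beta>0$ such that, for all $n\geq c\geq5$,
\[
2^{\alpha n/c}\leq\sigma(n,c)+2\leq2^{\beta n/c}.
\]
\end{theorem}

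The range cannot be extended: $\sigma(n,c)=0$ for $c\geq n$, and a pigeonhole argument in Section~\ref{sec:basic} shows that no subdivision of a large complete graph is anagram-free $4$-colourable.

\subsection{Subdivisions of General Graphs}

The upper bound comes from two constructions. The first improves the number of colours and the number of division vertices in Theorem~\ref{thm:WW} at the same time.

\begin{theorem}\label{thm:five}
Every $n$-vertex graph has a $(\leq2^{O(n)})$-subdivision $S$ with $\phi(S)\leq5$.
\end{theorem}

The second is much simpler, and trades colours for division vertices.

\begin{theorem}\label{thm:many}
For all integers $s\geq1$ and $k\geq16\cdot5^{s-1}$, the $k$-subdivision $S$ of any $n$-vertex graph satisfies $\phi(S)\leq4\lceil n/s\rceil+5$.
\end{theorem}

From \cite{WW2} we take the idea of cutting each edge into a few segments of exponentially growing lengths, and the idea of letting the colour of a letter depend on its segment. In \cite{WW2} each kind of segment has a private colour. To reach five colours we instead recognise a segment by the colour that it omits.

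\subsection{Subdivisions of Complete Graphs}

The lower bound holds for every number of colours.

\begin{theorem}\label{thm:lower}
There is a constant $\alpha>0$ such that if a $(\leq k)$-subdivision of $K_n$ is anagram-free $c$-colourable, then $k+2\geq2^{\alpha n/c}$.
\end{theorem}

\begin{cor}\label{cor:Kn}
Uniformly for $n\geq1$ and $k\geq0$, the $k$-subdivision $S$ of $K_n$ satisfies
\[
\phi(S)=\Theta\Big(1+\frac{n}{\log(k+2)}\Big).
\]
\end{cor}

The anagrams found in \cite{WW2} use two edges of $K_n$. Ours use linearly many, and come from the following result. The weight of a directed cycle is the sum of the weights of its arcs.

\begin{theorem}\label{thm:cycles}
There is a constant $\gamma>0$ with the following property. If the arcs of the complete digraph on $N$ vertices have weights in an abelian group $\Gamma$ with $2\leq|\Gamma|\leq e^{\gamma N}$, then there are two directed cycles of equal length and equal weight with exactly one common vertex.
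\end{theorem}

Up to the value of $\gamma$ this is best possible: take $\Gamma=\Z_2^N$ and give each arc leaving $i$ the $i$th unit vector. The closest earlier work is on zero-sum cycles, begun by Alon and Krivelevich \cite{AK} and continued in \cite{MS,CKMS}. There, more than $|\Gamma|$ vertices are needed when $\Gamma$ is cyclic.

We have not optimised any constants. Our lower bound also leaves open whether $2^{\Omega(n)}$ division vertices per edge can be necessary for graphs of bounded degree.

\section{Basic Observations}\label{sec:basic}

Write $[n]=\{1,\dots,n\}$, and $|P|$ for the number of vertices of a path $P$. Following \cite{WW2}, the \emph{split} of a path $P$ of even order is the decomposition $P=LR$ with $|L|=|R|$, and the \emph{midedge} is the edge joining $L$ to $R$. The \emph{count vector} of a word or coloured graph lists the number of occurrences of each letter or colour.

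Both constructions rest on the next lemma.

\begin{lemma}\label{lem:segments}
Let $S$ be a subdivision of $G$. For each edge $e$ of $G$, let $S_1(e),\dots,S_4(e)$ be disjoint non-empty paths of division vertices of $e$. Let $P$ be a path in $S$ with split $LR$. Then there is $r\in[4]$ such that each $S_r(e)$ that meets $P$ is a subpath of $L$ or of $R$, and one of the following holds.
\begin{enumerate}
\item[(a)] $P$ meets no $S_r(e)$, and so contains at most one original vertex.
\item[(b)] The integers
\[
d(v):=|\{e\ni v:S_r(e)\subseteq L\}|-|\{e\ni v:S_r(e)\subseteq R\}|\qquad(v\in V(G))
\]
lie in $[-4,4]$ and are not all zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ so that no $S_r(e)$ contains an end of $P$ or the last vertex of $L$. The first assertion follows because division vertices have degree $2$.

Suppose that $P$ contains exactly $S_r(e_1),\dots,S_r(e_m)$, in this order, where $m\geq1$, and that the first $j$ of these lie in $L$. The edges $e_i$ are distinct, and $e_i=v_{i-1}v_i$ for a walk $v_0\dots v_m$ in which $v_1,\dots,v_{m-1}$ are distinct. Hence $|d(v)|\leq4$ for all $v$. If $j\in\{0,m\}$ then clearly $d\neq0$. Otherwise
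\[
d=\one_{v_0}-\one_{v_m}+2\sum_{0<i<j}\one_{v_i}-2\sum_{j<i<m}\one_{v_i}.
\]
If $m\geq3$ then $d(v_i)\neq0$ for any $i\in[m-1]\setminus\{j\}$. If $m=2$ then $v_0\neq v_2$ since $G$ is simple, so $d(v_0)\neq0$.
\end{proof}

In case (b) we will use the fact that $\sum_i d_i5^i\neq0$ whenever the integers $d_i\in[-4,4]$ are not all zero.

We next explain why four colours are too few, by adapting the pigeonhole argument of \cite{WW2}. Suppose that a subdivision of $K_n$, with $n\geq8\cdot4^8+9$, has an anagram-free $4$-colouring. Fix an original vertex $v$, say of colour $1$. Grouping the other original vertices into sets of eight gives more than $4^8$ disjoint $8$-vertex paths that avoid $v$ and start at neighbours of $v$. Two of them have the same colour sequence. This sequence uses all four colours, so it has a prefix $U1$. Then some path through $v$ reads $1\,U^{\mathrm{rev}}\,1\,U$, which is an anagram.

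\section{Subdivisions of general graphs}

\subsection{Many colours}

\begin{again}{thm:many}
For all integers $s\geq1$ and $k\geq16\cdot5^{s-1}$, the $k$-subdivision $S$ of any $n$-vertex graph satisfies $\phi(S)\leq4\lceil n/s\rceil+5$.
\end{again}

\begin{proof}
Assign distinct pairs $(a(v),i(v))\in[\lceil n/s\rceil]\times\{0,\dots,s-1\}$ to the original vertices $v$. Each division vertex will be either a \emph{marker} or \emph{plain}. Along each edge $e=uv$, lay out disjoint paths $S_1(e),\dots,S_4(e)$. The path $S_r(e)$ consists of $5^{i(u)}$ markers coloured $(r,a(u))$ and $5^{i(v)}$ markers coloured $(r,a(v))$, each followed by a plain vertex. This takes at most $16\cdot5^{s-1}$ vertices, and the remaining division vertices are plain. Colour the plain vertices of each edge, in order, by an anagram-free word on four new colours. Give all original vertices one further colour.

Suppose that $P=LR$ is an anagram, and apply Lemma~\ref{lem:segments}. In case (b), there is an $a$ with $\sum_{v:a(v)=a}d(v)5^{i(v)}\neq0$, so colour $(r,a)$ occurs unequally often in $L$ and $R$. Thus (a) holds. Every colour occurs an even number of times in $P$, so $P$ has no original vertex. Since no two markers are adjacent, $P$ has a plain vertex. The plain vertices of $P$ therefore form an anagram within one edge, a contradiction.
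\end{proof}

\subsection{Ker\"anen's word}

Let $\tau$ be the cyclic permutation $\lt a\mapsto\lt b\mapsto\lt c\mapsto\lt d\mapsto\lt a$. Define a morphism $g$ by $g(\tau z)=\tau g(z)$ and
\begin{align*}
g(\lt a)={}&\lt{abcacdcbcd\;cadcdbdaba\;cabadbabcb\;dbcbacbcdc\;acbabdabac}\\
&\lt{adcbcdcacd\;bcbacbcdca\;cdcbdcdadb\;dcbca}.
\end{align*}
Ker\"anen \cite{K} proved that the infinite word $W=\lim_j g^j(\lt a)$ is anagram-free.

Let $\lambda$ take the values $1,-1,1,-1$ on $\lt a,\lt b,\lt c,\lt d$, and let $\zeta$ take the values $1,\mathrm i,-1,-\mathrm i$. Extend both additively to words and linearly to $\Z^4$. We use three facts that can be read from the display.
\begin{enumerate}
\item[(K1)] $g(\lt a)$ has length $85$ and count vector $(19,21,27,18)$. Hence $\lambda(g(U))=7\lambda(U)$ and $\zeta(g(U))=\mu\zeta(U)$ for every word $U$, where $\mu=-8+3\mathrm i$. Note that $8<|\mu|<9$.
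\item[(K2)] Every prefix $U$ of $g(\lt a)$ has $0\leq\lambda(U)\leq9$.
\item[(K3)] Letters $11$--$17$ of $g(\lt a)$ form $T:=\lt{cadcdbd}$, letter $18$ is $\lt a$, and letters $20$--$26$ form $T':=\lt{acabadb}$.
\end{enumerate}

\begin{lemma}\label{lem:disc}
If $U$ is a factor of $W$ with $|U|\leq85^j$, then $|\lambda(U)|\leq29\cdot7^j$ and $|\zeta(U)|\leq22\cdot9^j$. Each letter occurs $|U|/4+O(9^j)$ times in $U$.
\end{lemma}

\begin{proof}
For $j\geq1$, write $U=Xg(U')Y$, where $|X|,|Y|\leq84$ and $U'$ is a possibly empty factor of length at most $85^{j-1}$. By (K1) and induction, $|\lambda(U)|\leq29\cdot7^j-28$ and $|\zeta(U)|\leq22\cdot9^j-21$. The letter $z$ occurs $\frac14\big(|U|+\lambda(z)\lambda(U)+2\operatorname{Re}(\overline{\zeta(z)}\zeta(U))\big)$ times.
\end{proof}

A \emph{$j$-ramp} is a $\pm1$ sequence whose length is between $6\cdot85^j$ and $7\cdot85^j$, whose first $4\cdot85^j$ partial sums are non-negative, and whose total is at most $-\frac237^j$.

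\begin{lemma}\label{lem:ramp}
For each $j\geq0$, the word $g^j(T)$ has a suffix $U_j$ on which the values of $\lambda$ form a $j$-ramp. The word $g^j(T')$ has a prefix $U'_j$ on which the values of $-\lambda$, read backwards, form a $j$-ramp.
\end{lemma}

\begin{proof}
We claim that the partial sums of $\lambda$ along $g^j(z)$ stay within $(7^j-1)/3$ of the interval between $0$ and $7^j\lambda(z)$. This is clear for $j=0$. The word $g^{j+1}(z)$ consists of $85$ blocks of the form $g^j(y)$. By (K2), the partial sums at the ends of these blocks are within $2\cdot7^j$ of the required interval. The claim follows, since $2\cdot7^j+(7^j-1)/3=(7^{j+1}-1)/3$. Subtracting from the total gives the same bound when $g^j(z)$ is read backwards.

Now consider $\lambda$ along $g^j(T)$, or $-\lambda$ backwards along $g^j(T')$. Either sequence has seven blocks of length $85^j$, and the partial sums at their ends are $7^j$ times $1,2,1,2,1,0,-1$. By the claim, the partial sums are positive throughout blocks $2$ to $5$. Delete an initial part of the first block, possibly empty, with the least possible sum. This sum lies in $[-\frac137^j,0]$, so what remains is a $j$-ramp.
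\end{proof}

\subsection{Five colours}

\begin{again}{thm:five}
Every $n$-vertex graph has a $(\leq2^{O(n)})$-subdivision $S$ with $\phi(S)\leq5$.
\end{again}

\begin{proof}
Let the vertex set be $[n]$, and let $h=Cn$ for a sufficiently large even constant $C$. The implied constants in the estimates below do not depend on $C$. For an edge $e=uv$ with $u<v$, put
\[
\ell_e=5^u+5^v,\qquad p=h+5n+4v,\qquad q=h+5n-4u.
\]
Then $h+n+4\leq q\leq p-8$ and $p\leq h+9n$. Let $X$ be the first $19$ letters of $g(\lt a)$, and let
\[
W_e=U_p\;g^q(X)\;U'_q.
\]
By (K3), $g^p(T)g^p(\lt a)$ is a factor of $W$. Also $g^p(\lt a)$ begins with $g^{q+1}(\lt a)$, which begins with $g^q(X)g^q(T')$. So $W_e$ is a factor of $W$. Give $e$ exactly $|W_e|\leq85^{h+9n+1}$ division vertices, and write $W_e$ on them from $u$ to $v$. This defines $S$.

Cut the division vertices of $e$ into consecutive \emph{segments} $S_0(e),\dots,S_5(e)$. The last carries $U'_q$, each of $S_1(e),\dots,S_4(e)$ has $2\ell_e85^h$ vertices, and $S_0(e)$ is the rest. The four middle segments together have at most $16\cdot5^n85^h\leq85^{q-4}$ vertices. So they lie at the end of $g^q(X)$, and each carries the image under $g^h$ of a factor of $W$ of length $2\ell_e$.

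Give the original vertices colour $0$. Colour each division vertex according to its letter and segment:
\[
\begin{array}{c|cccccc}
 &S_0&S_1&S_2&S_3&S_4&S_5\\\hline
\lt a&1&0&0&0&0&4\\
\lt b&2&2&1&1&1&1\\
\lt c&3&3&3&2&2&2\\
\lt d&4&4&4&4&3&3
\end{array}
\]
The \emph{type} of $S_i(e)$, and of its vertices, is $i\bmod5$. A segment of type $r$ omits colour $r$ and uses each other colour for exactly one letter.

Suppose that a path $P$ with split $LR$ is an anagram. Let $t_r(\cdot)$ count vertices of type $r$. The path $L$ consists of at most $n$ original vertices and $O(n)$ subpaths of segments. By Lemma~\ref{lem:disc}, colour $r$ occurs $\frac14(|L|-t_r(L))+O(n9^{h+9n})$ times in $L$, and similarly for $R$. Since $9<\sqrt{85}$ and $C$ is large,
\begin{equation}\label{eq:balance}
|t_r(L)-t_r(R)|\leq\rho:=85^{h/2}\qquad\text{for every type }r.
\end{equation}
Apply Lemma~\ref{lem:segments}. In case (b) we would have $|t_r(L)-t_r(R)|=2\cdot85^h\,|\sum_vd(v)5^v|>\rho$. Hence $P$ misses one of the types $1,2,3,4$, and contains at most one original vertex.

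\medskip\noindent\textbf{Case 1: $P$ has no original vertex.}
Then $P$ lies within one edge $e$, and we may assume that $L$ precedes $R$ in $W_e$. Let $\Delta\in\Z^4$ be the count vector of the letters on $L$ minus that of the letters on $R$. Since $W$ is anagram-free, $\Delta\neq0$. Within two consecutive segments, the colour of a vertex determines its letter. So $P$ meets at least three segments.

By \eqref{eq:balance}, any segment strictly between the first and last that $P$ meets must contain the midedge. Therefore $P$ meets exactly three segments $S_{i-1}(e),S_i(e),S_{i+1}(e)$. They have distinct types. By \eqref{eq:balance}, $P$ has at most $\rho$ vertices in each outer one, and the midedge is within $\rho$ of the centre of $S_i(e)$.

The word on $S_i(e)$ is $g^h(Y)g^h(Y')$, where $YY'$ is a factor of $W$ and $|Y|=|Y'|=\ell_e$. Let $\Delta'\neq0$ be the count vector of $Y$ minus that of $Y'$. The words on $L$ and $R$ differ from $g^h(Y)$ and $g^h(Y')$ by adding or removing factors of length at most $\rho$ at their ends. By (K1) and Lemma~\ref{lem:disc},
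\[
\lambda(\Delta)=7^h\lambda(\Delta')+O(3^h),\qquad\zeta(\Delta)=\mu^h\zeta(\Delta')+O(3^h).
\]
In three consecutive columns of the table, only two letters change colour, and they have the form $z,\tau z$. Each of the other two letters has a colour of its own throughout, so its entry in $\Delta$ is zero. The entries of $\Delta$ sum to zero, so $\Delta$ is a multiple of $\one_z-\one_{\tau z}$. Thus
\[
|\lambda(\Delta)|=\sqrt2\,|\zeta(\Delta)|.
\]
The left side is $O(5^n7^h)$. If the Gaussian integer $\zeta(\Delta')$ were non-zero, the right side would be at least $8^h-O(3^h)$, which is impossible for large $C$. So $\zeta(\Delta')=0$. Then both sides are $O(3^h)$, which forces $\lambda(\Delta')=0$. As the entries of $\Delta'$ also sum to zero, $\Delta'=0$, a contradiction.

\medskip\noindent\textbf{Case 2: $P$ has exactly one original vertex $x$.}
Call an edge at $x$ \emph{outgoing} if $x$ is its smaller end, and \emph{incoming} otherwise. Its \emph{level} is its value of $p$ if it is outgoing, and its value of $q$ if it is incoming. Distinct edges at $x$ have levels at least $4$ apart, and outgoing edges have higher levels than incoming edges. The number $\ell_e$ strictly increases with the level among outgoing edges, and strictly decreases with the level among incoming edges.

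Read each of these edges starting from $x$, so that its first segment is $S_0$ or $S_5$. Give a vertex with letter $z$ the \emph{sign} $\lambda(z)$ on an outgoing edge, and $-\lambda(z)$ on an incoming edge. Write $s(\cdot)$ for the sum of signs. By Lemma~\ref{lem:ramp}, the signs on an edge of level $j$ begin with a $j$-ramp.

Call the components of $P-x$ \emph{arms}. An arm does not cross all four middle segments of its edge. So an arm of level $j$ extends at most $85^{j-4}$ vertices beyond the ramp, and has at most $8\cdot85^j$ vertices. An arm is \emph{long} if it reaches its second segment. Colour $0$ occurs an even number of times in $P$ and does not occur in first segments, so some arm is long. Let $A$ be the long arm of highest level, and let $j$ be its level. Let $B$ be the other arm, or the empty path if there is none. Name the halves so that $L$ contains the end of $A$ far from $x$.

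If $B$ is long then $|B|<|A|$. If $B$ is not long then it avoids colour $0$, which $R$ must contain. In both cases $x\in R$. So $R$ consists of $B$, $x$ and an initial part $A'$ of $A$, where $|A'|\leq|A|/2\leq4\cdot85^j$ and $|B|\leq|A|$. In particular, $A'$ lies in the ramp and $s(A')\geq0$.

If $B$ has level greater than $j$, then $s(B)\geq0$ because $|B|\leq8\cdot85^j$. Otherwise $|B|\leq85^{j-3}$. Lemma~\ref{lem:disc} now gives
\begin{equation}\label{eq:sign}
s(A)-2s(A')-s(B)\leq-\tfrac237^j+29\cdot7^{j-4}+29\cdot7^{j-3}<-\tfrac127^j<-1.
\end{equation}

To pass from signs to colours we need the following claim.
\begin{quote}
If an arm on an edge $e$ reaches its third segment, then it ends there. Moreover, the other arm is long and lies on an edge $f$ of the same direction with $\ell_f>\ell_e$.
\end{quote}
The vertices of non-zero type in $A$ lie in $L$, and those in $B$ lie in $R$, so \eqref{eq:balance} compares the two arms. The arm on $e$ contains its entire second segment. Hence the other arm has at least $2\ell_e85^h-\rho>0$ vertices of that type. If its edge $f$ had the opposite direction, it would meet all of the types $1,2,3,4$. So $f$ has the same direction and $\ell_f\geq\ell_e$, whence $\ell_f>\ell_e$. The arm on $f$ cannot reach its own third segment, since the same argument would give $\ell_e>\ell_f$. By \eqref{eq:balance}, the arm on $e$ has at most $\rho$ vertices in its third segment. This proves the claim.

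Give colours $1,3$ weight $1$ and colours $2,4$ weight $-1$. Give colour $0$ weight $1$ if $A$ is outgoing, and weight $-1$ if $A$ is incoming. We check from the table that weights are at most signs on $A$, and at least signs on $B$.
\begin{itemize}
\item Suppose that $A$ is outgoing. By the claim and the choice of $A$, it lies in $S_0\cup S_1$, where weights equal signs. By the claim, $B$ lies in $S_0\cup S_1\cup S_2$ of an outgoing edge, or in $S_5\cup S_4$ of an incoming edge. There weights are at least signs.
\item Suppose that $A$ is incoming. It lies in $S_5\cup S_4\cup S_3$, where weights are at most signs. By the claim and the choice of $A$, the arm $B$ lies in $S_0$ of an outgoing edge, or in $S_5\cup S_4$ of an incoming edge. There weights equal signs.
\end{itemize}
Weights equal signs on $A'$. So the weight of $L$ minus the weight of $R$ is at most $s(A)-2s(A')-s(B)+1$, which is negative by \eqref{eq:sign}. Hence $P$ is not an anagram.
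\end{proof}

\section{Subdivisions of complete graphs}

We prove Theorem~\ref{thm:cycles} by counting pairs of cycles with the characters of $\Gamma$. Each character turns out to make a contribution that is either exponentially small or positive. To prove positivity, we show that the contribution is real and can be deformed to that of the trivial character without passing through zero.

\subsection{A non-vanishing lemma}

Let $x_1,\dots,x_m$ be independent and uniform in $[N]$. For $I\subseteq[m]$, let $J_I$ be the indicator that the $x_i$ with $i\in I$ are distinct. A set $H$ of edges on $I$ is \emph{increasing} if each vertex has at most one smaller neighbour. Let $\one_H$ be the indicator that $x_i=x_j$ for all $ij\in H$. An increasing set is a forest, so $\E\one_H=N^{-|H|}$. We have
\begin{equation}\label{eq:forest}
J_I=\prod_{j\in I}\Big(1-\sum_{i\in I,\ i<j}\one[x_i=x_j]\Big)=\sum_{H\text{ increasing on }I}(-1)^{|H|}\one_H,
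\end{equation}
because the first repeated value, if there is one, makes its factor zero.

The next proof uses the polymer method of Gruber and Kunz \cite{GK}, in inductive form (see \cite{BFP}). Barvinok \cite{B} gives related results for weights that are uniformly close to $1$. Here the weights need only be close to $1$ on average.

\begin{lemma}\label{lem:nonzero}
Let $\theta=1/240$ and $m\leq\theta^9N$. Let $F$ be a graph on $[m]$ with maximum degree at most $4$. For each edge $e=ij$ of $F$, let $a_e$ be a complex function of $(x_i,x_j)$ with $|a_e|\leq1$ and $\E|a_e-1|\leq\theta^7$. Then $\E\big[J_{[m]}\prod_ea_e\big]\neq0$.
\end{lemma}

\begin{proof}
Let $Z_I=\E\big[J_I\prod_{e\in E(F[I])}a_e\big]$, so that $Z_\emptyset=1$. By \eqref{eq:forest}, $Z_I$ is the sum of
\[
\omega(D,H):=(-1)^{|H|}\,\E\Big[\one_H\prod_{e\in D}(a_e-1)\Big]
\]
over all $D\subseteq E(F[I])$ and all increasing $H$ on $I$. View $(D,H)$ as a multigraph with two kinds of edges. By independence, $\omega$ is multiplicative over components. Also, $H$ is increasing exactly when its restriction to each component is. Separating the component of a vertex $i\in I$ gives
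\begin{equation}\label{eq:rec}
Z_I=Z_{I\setminus\{i\}}+\sum_{(D,H)}\omega(D,H)\,Z_{I\setminus V(D,H)},
\end{equation}
where the sum is over connected pairs within $I$ that contain $i$ and have at least one edge.

At most $8|H|$ edges of $D$ share a vertex with an edge of $H$. The others contain a matching $M$ with $7|M|\geq|D|-8|H|$. The factors $a_e-1$ for $e\in M$, together with $\one_H$, are independent. Thus, for $s=|D|+|H|$,
\[
|\omega(D,H)|\leq2^{|D|}\theta^{7|M|}N^{-|H|}\leq2^{|D|}\theta^{|D|-8|H|}(\theta^9/m)^{|H|}\leq(2\theta)^sm^{-|H|}.
\]

Every connected pair that contains $i$ and has $s$ edges is the image of a rooted plane tree with $s$ edges, under a map that sends the root to $i$ and is bijective on edges. To see this, take a spanning tree and attach every other edge as a new leaf. There are at most $4^s$ such trees. Given the image of its parent end, a tree edge has at most $4$ possible images of the first kind and at most $m$ of the second. So the sum of $m^{-|H|}$ over these pairs is at most $4^s5^s$, and the sum of $|\omega(D,H)|$ is at most $(40\theta)^s$.

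We show by induction on $|I|$ that $|Z_I|\geq\frac12|Z_{I\setminus\{i\}}|$ for all $i\in I$. A connected pair with $s$ edges has at most $s$ vertices besides $i$. So the induction hypothesis gives $|Z_{I\setminus V(D,H)}|\leq2^s|Z_{I\setminus\{i\}}|$. By \eqref{eq:rec},
\[
|Z_I|\geq\Big(1-\sum_{s\geq1}(80\theta)^s\Big)|Z_{I\setminus\{i\}}|=\tfrac12|Z_{I\setminus\{i\}}|.
\]
Therefore $|Z_{[m]}|\geq2^{-m}$.
\end{proof}

\subsection{Cycles of equal weight}

\begin{again}{thm:cycles}
There is a constant $\gamma>0$ with the following property. If the arcs of the complete digraph on $N$ vertices have weights in an abelian group $\Gamma$ with $2\leq|\Gamma|\leq e^{\gamma N}$, then there are two directed cycles of equal length and equal weight with exactly one common vertex.
\end{again}

\begin{proof}
Let $\delta=\theta^{14}/8$ and $\gamma=\delta^2/4096$. Put $\ell=\lfloor\delta N/128\rfloor$ and $m=2\ell-1$. Since $N\geq(\ln2)/\gamma$, we have $\ell\geq12$ and
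\[
\delta N/128<m\leq\delta N/64\leq\theta^9N.
\]
Let $F_1,F_2$ be directed $\ell$-cycles that cover $[m]$ and have exactly one common vertex. For a function $A:[N]^2\to\mathbb C$, define
\[
Z(A)=\E\Big[J_{[m]}\prod_{(i,j)\in F_1}A(x_i,x_j)\prod_{(i,j)\in F_2}\overline{A(x_i,x_j)}\Big].
\]
Exchanging the two cycles shows that $Z(A)$ is real. For the constant function,
\[
Z(1)=\prod_{j<m}(1-j/N)\geq e^{-m^2/N}.
\]
We claim that
\begin{equation}\label{eq:key}
Z(A)\geq-e^{-\delta m/32}Z(1)\qquad\text{whenever $|A|=1$ everywhere.}
\end{equation}
This implies the theorem. Indeed, let $w(x,y)$ be the arc weights, with $w(x,x)=0$. Summing over the characters $\chi$ of $\Gamma$ and using $\delta m/32>\gamma N$, we get
\[
\sum_\chi Z(\chi\circ w)\geq Z(1)\big(1-|\Gamma|e^{-\delta m/32}\big)>0.
\]
The left side is $|\Gamma|$ times the probability that $x_1,\dots,x_m$ are distinct and the images of $F_1$ and $F_2$ have equal weight.

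It remains to prove \eqref{eq:key}. All averages below are over independent uniform elements of $[N]$. Let $B(x,z)=\E_yA(x,y)A(y,z)$.

\medskip\noindent\textbf{Case 1: $\E|B|^2\leq1-\delta$.}
Then $\E|B|\leq\kappa:=e^{-\delta/2}$. Choose $t=\lfloor(\ell-1)/3\rfloor\geq m/8$ disjoint three-vertex subpaths of $F_1$ that avoid the common vertex. Expand $J_{[m]}$ by \eqref{eq:forest}, and consider the term of $Z(A)$ given by $H$. At least $t-2|H|$ of the subpaths meet no edge of $H$. Average over their middle variables, which produces a factor $B$ for each, and then take absolute values. These factors and $\one_H$ are independent. So the term has modulus at most $\kappa^{t-2|H|}N^{-|H|}\leq\kappa^t(2/N)^{|H|}$. Summing over $H$,
\[
|Z(A)|\leq\kappa^t\prod_{j<m}\Big(1+\frac{2j}N\Big)\leq e^{-\delta m/16+2m^2/N}Z(1)\leq e^{-\delta m/32}Z(1).
\]

\medskip\noindent\textbf{Case 2: $\E|B|^2>1-\delta$.}
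Define
\[
Q(x,y,u,v)=\frac{A(x,y)A(y,v)}{A(x,u)A(u,v)}.
\]
Then $|Q|=1$ and $\E Q=\E|B|^2$. Hence $\E|Q-1|^2<2\delta$, and so $\E|Q-1|\leq\theta^7/2$. Consider
\[
A'(x,y):=\frac{Q(x,y,u,v)}{Q(y,v,u,z)}=A(x,y)\cdot\frac{A(y,u)}{A(x,u)}\cdot\frac{A(u,z)}{A(u,v)A(v,z)}.
\]
By the triangle inequality, the average of $|A'-1|$ over all five variables is at most $\theta^7$. Fix $u,v,z$ such that $\E_{x,y}|A'(x,y)-1|\leq\theta^7$. The second factor on the right telescopes around each cycle. The third is a constant of modulus $1$, and it cancels between the two cycles because they have equal length. Thus $Z(A')=Z(A)$.

For $0\leq\xi\leq1$, let $A_\xi=1-\xi+\xi A'$. Then $|A_\xi|\leq1$ and $\E|A_\xi-1|\leq\theta^7$. Lemma~\ref{lem:nonzero}, applied to the graph underlying $F_1\cup F_2$, gives $Z(A_\xi)\neq0$. The function $\xi\mapsto Z(A_\xi)$ is real, continuous, and positive at $0$. Hence $Z(A)=Z(A_1)>0$.
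\end{proof}

\subsection{Bounds for subdivisions of $K_n$}

To turn cycles into an anagram, we form an auxiliary digraph on pairs of vertices, as Alon and Krivelevich \cite{AK} do for cycles of prescribed divisibility.

\begin{again}{thm:lower}
There is a constant $\alpha>0$ such that if a $(\leq k)$-subdivision of $K_n$ is anagram-free $c$-colourable, then $k+2\geq2^{\alpha n/c}$.
\end{again}

\begin{proof}
Let $t=n/c$. Fix a constant $t_0\geq2$ such that $ey\leq e^{\gamma y/24}$ for all $y\geq t_0$, and let $\alpha=\min\{1/t_0,\gamma/24\}$. The result is trivial if $t\leq t_0$, so assume that $t>t_0$.

Fix an anagram-free $c$-colouring of the subdivision $S$. Choose $N\geq(n-c)/2\geq n/4$ disjoint monochromatic pairs $\{u_i,u'_i\}$ of original vertices. For $i\neq j$, follow the subdivided edges $u_iu'_i$ and $u'_iu_j$, and let $w(i,j)\in\Z^c$ be the count vector of this path without its last vertex $u_j$. Each directed cycle on $[N]$ then corresponds to a cycle of $S$, and its weight is the count vector of that cycle.

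These vectors lie in the set $\mathcal M$ of non-negative integer vectors with sum at most $n(k+1)$, and
\[
n(k+1)<|\mathcal M|=\binom{n(k+1)+c}{c}\leq\big(et(k+2)\big)^c.
\]
Choose a prime $p$ with $|\mathcal M|^2\leq p\leq2|\mathcal M|^2$. A uniformly random homomorphism $\Z^c\to\Z_p$ identifies two given distinct members of $\mathcal M$ with probability $1/p$. So some homomorphism $\psi$ is injective on $\mathcal M$.

Suppose that $p\leq e^{\gamma N}$. Theorem~\ref{thm:cycles}, applied to $\psi\circ w$, gives two cycles in $S$ that have equal count vectors and intersect in exactly one subdivided edge $u_iu'_i$. Delete the common vertices. This leaves disjoint paths $P_1,P_2$ with equal count vectors, each running from a neighbour of $u'_i$ to a neighbour of $u_i$. As $u_i$ and $u'_i$ have the same colour, $u'_i\,P_1\,u_i\,P_2^{\mathrm{rev}}$ is an anagram, a contradiction.

Therefore $e^{\gamma n/4}<p\leq|\mathcal M|^3\leq(et(k+2))^{3c}$. This gives $k+2>e^{\gamma t/12}/(et)\geq e^{\gamma t/24}\geq2^{\alpha t}$.
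\end{proof}

We finish by combining the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:lower}. For $5\leq c\leq8$, the upper bound is Theorem~\ref{thm:five}. For $c\geq9$, let $a=\lfloor(c-5)/4\rfloor\geq c/12$ and $s=\lceil n/a\rceil$. Then $4\lceil n/s\rceil+5\leq c$, and Theorem~\ref{thm:many} gives $\sigma(n,c)\leq16\cdot5^{12n/c}$. This suffices because $n/c\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kn}]
Theorem~\ref{thm:lower} gives $\phi(S)\geq\max\{1,\alpha n/\log_2(k+2)\}$. For $k\geq16$, the upper bound is Theorem~\ref{thm:many} with $s=1+\lfloor\log_5(k/16)\rfloor$. For $k<16$, give each original vertex its own colour, and colour the division vertices of each edge by an anagram-free word on four further colours.
\end{proof}

\end{document}
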